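\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathscr H}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\const}{\operatorname{const}}
\newcommand{\SA}{\mathrm{SA}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Functions of commuting contractions]{A short proof of the Lipschitz type estimate for functions of commuting contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peller proved that analytic functions in the Besov class $B^1_{\infty,1}(\T^2)$ are Lipschitz on the set of pairs of commuting contractions. We prove this in a few lines, with an explicit constant, by applying Ando's inequality to one pair of triangular $2\times2$ operator matrices. H\"older type, commutator and Schatten--von Neumann estimates are also treated, and the Lipschitz type estimate is extended to triples.
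\end{abstract}

\maketitle

\section{\bf Introduction}

The aim of this note is to simplify the proof of a theorem of Peller \cite{Pe3} on the change in $f(T,R)$ when a pair $(T,R)$ of commuting contractions on a Hilbert space $\h$ is replaced by another such pair.

For a function $g$ on the closed polydisk, write $\|g\|_\infty$ for the supremum of $|g|$. Ando's inequality \cite{An} states that
\begin{equation}\label{ando}
\|g(T,R)\|\le\|g\|_\infty
\end{equation}
for every polynomial $g\in\mathbb C[z_1,z_2]$ and all commuting contractions $T$ and $R$. It is this inequality that gives a meaning to $f(T,R)$ for $f$ in the bidisk algebra: $f(T,R)$ is the norm limit of $g_k(T,R)$ for any polynomials $g_k$ with $\|f-g_k\|_\infty\to0$.

The main theorem of \cite{Pe3} (Theorem 4.4 in the arXiv numbering, which we follow) is the inequality
\begin{equation}\label{main}
\|f(T_1,R_1)-f(T_2,R_2)\|\le\const\|f\|_{B^1_{\infty,1}}
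\max\big\{\|T_1-T_2\|,\|R_1-R_2\|\big\}.
\end{equation}
Here $f$ is any analytic function in the Besov class $B^1_{\infty,1}(\T^2)$, defined in \S\,\ref{Bes}, and $(T_1,R_1)$, $(T_2,R_2)$ are any two pairs of commuting contractions.

Even for one self-adjoint operator, such an estimate requires more of $f$ than a Lipschitz condition. This was discovered by Farforovskaya; see the survey \cite{AP2}. The sufficient condition $f\in B^1_{\infty,1}$ goes back to \cite{Pe2}. It was carried over to normal operators in \cite{APPS}, to commuting self-adjoint tuples in \cite{NP} and, after \cite{Pe3}, to commuting dissipative pairs in \cite{AP3}.

The definition of the Besov class reduces \eqref{main} at once to a Bernstein type inequality for polynomials, and all the work lies in that inequality. The only earlier proof of it known to us is the one in \cite{Pe3}, which has four ingredients. The difference is expanded in backward shifts of the polynomial. The resulting sums are factored into operator rows and columns. The rows and columns are estimated by means of commuting unitary dilations and their joint spectral measures. Finally, a mean square estimate is proved for the Taylor sums of a bounded analytic function.

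The proof in \S\,\ref{Lip} uses none of these steps. It places the difference in the corner of $g(\cT,\cR)$, where $\cT$ and $\cR$ are commuting $2\times2$ operator matrices of norm at most $1+1/N$ and $N$ is the degree of $g$. After that, \eqref{ando} and the maximum principle suffice.

The proof of \eqref{main} is complete at the end of \S\,\ref{Lip}, and the later sections are supplements. The H\"older type estimate is derived in \S\,\ref{Hol}. In \S\,\ref{Sch} we handle Schatten--von Neumann norms by a separate short argument, which also reproves the Bernstein type inequality without Ando's theorem. In \S\,\ref{Tri} we combine our proof with a theorem of Hartz \cite{Ha} to obtain \eqref{main} for triples.

The two devices used in \S\,\ref{Lip} are not new. The matrix identity \eqref{sim} is standard in noncommutative function theory, where it serves to show that continuous or locally bounded free maps are analytic; see \cite[\S\,2.3]{HKM} and \cite[Ch.~7]{KV}. Passing to the radius $1+1/N$ is the classical way to get the scalar Bernstein inequality, up to a factor $e$, from Cauchy's estimate. Our contribution is the observation that together they prove \eqref{main}. To the best of our knowledge, this has not been recorded before.

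\section{\bf Besov classes on the torus}\label{Bes}

Fix a smooth nonincreasing function $v$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let $w(s)=v(s)-v(2s)$. The dyadic blocks of a function $f\in C(\T^d)$ are
$$
f_0(z)=\sum_{j\in\Z^d}v(|j|)\widehat f(j)z^j,\qquad
f_n(z)=\sum_{j\in\Z^d}w(2^{-n}|j|)\widehat f(j)z^j,\quad n\ge1,
$$
where $|j|$ is the Euclidean length of $j$. The Besov class $B^1_{\infty,1}(\T^d)$ and the H\"older class $\Lambda_\alpha(\T^d)$, $0<\alpha<1$, are given by the norms
$$
\|f\|_{B^1_{\infty,1}}=\sum_{n\ge0}2^n\|f_n\|_{L^\infty(\T^d)},\qquad
\|f\|_{\Lambda_\alpha}=\sup_{n\ge0}2^{n\alpha}\|f_n\|_{L^\infty(\T^d)}.
$$
Other smooth dyadic partitions of unity give equivalent norms. The subscript $+$ marks the subspace of analytic functions, that is, of those $f$ for which $\widehat f$ is supported in $\Z_+^d$.

Let $d=2$ and let $f$ be an analytic function in either class. Since $j_1+j_2\le\sqrt2\,|j|$, the block $f_n$ is a polynomial of total degree at most $3\cdot2^n$. Moreover, $\sum_n\|f_n\|_\infty<\infty$, and comparison of Fourier coefficients gives $f=\sum_nf_n$. Hence
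\begin{equation}\label{series}
f(T,R)=\sum_{n\ge0}f_n(T,R)
\end{equation}
in the operator norm, for all commuting contractions $T$ and $R$.

\section{\bf Lipschitz type estimates}\label{Lip}

In \S\S\,\ref{Lip}--\ref{Sch}, $(T_1,R_1)$ and $(T_2,R_2)$ are arbitrary pairs of commuting contractions on $\h$, and
$$
\delta=\max\big\{\|T_1-T_2\|,\|R_1-R_2\|\big\}.
$$
We begin with the Bernstein type inequality.

\begin{thm}\label{bern}
If $g\in\mathbb C[z_1,z_2]$ has total degree at most $N$, $N\ge1$, then
$$
\|g(T_1,R_1)-g(T_2,R_2)\|\le eN\|g\|_\infty\,\delta .
$$
\end{thm}

\begin{proof}
We may assume that $\delta>0$. Put $t=1/(N\delta)$ and $\rho=1+1/N$. First,
\begin{equation}\label{growth}
|g(\rho u)|\le\rho^N\|g\|_\infty\le e\|g\|_\infty,\qquad u\in\overline{\D}{}^2 .
\end{equation}
Indeed, the polynomial $\lambda\mapsto\lambda^Ng(u/\lambda)$ is bounded by $\|g\|_\infty$ on $\T$, and therefore also at $\lambda=1/\rho$.

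For any operators $A$ and $B$ on $\h$,
\begin{equation}\label{sim}
\begin{pmatrix}A&t(A-B)\\0&B\end{pmatrix}
=\begin{pmatrix}I&tI\\0&I\end{pmatrix}^{-1}
\begin{pmatrix}A&0\\0&B\end{pmatrix}
\begin{pmatrix}I&tI\\0&I\end{pmatrix}.
\end{equation}
Thus the operators
$$
\cT=\begin{pmatrix}T_1&t(T_1-T_2)\\0&T_2\end{pmatrix},\qquad
\cR=\begin{pmatrix}R_1&t(R_1-R_2)\\0&R_2\end{pmatrix}
$$
are obtained from $T_1\oplus T_2$ and $R_1\oplus R_2$ by the same similarity. So they commute, and, by \eqref{sim} again, the upper right entry of $g(\cT,\cR)$ is $t\big(g(T_1,R_1)-g(T_2,R_2)\big)$.

Each of $\cT$ and $\cR$ is a diagonal contraction plus a corner of norm at most $t\delta=1/N$. Hence $\cT/\rho$ and $\cR/\rho$ are commuting contractions. Applying \eqref{ando} to them and to the polynomial $u\mapsto g(\rho u)$, and then using \eqref{growth}, we get
\[
t\,\|g(T_1,R_1)-g(T_2,R_2)\|\le\|g(\cT,\cR)\|\le e\|g\|_\infty .\qedhere
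\]
\end{proof}

For polynomials of degree at most $n$ in each variable we may take $N=2n$, which gives \cite[Theorem 4.2]{Pe3} with the constant $2e$. The main theorem follows by summation.

\begin{thm}\label{lip}
If $f\in B^1_{\infty,1}(\T^2)_+$, then
$$
\|f(T_1,R_1)-f(T_2,R_2)\|\le3e\,\|f\|_{B^1_{\infty,1}}
\max\big\{\|T_1-T_2\|,\|R_1-R_2\|\big\}.
$$
\end{thm}

\begin{proof}
By \eqref{series} and Theorem \ref{bern} with $g=f_n$ and $N=3\cdot2^n$, the left-hand side is at most $3e\delta\sum_{n\ge0}2^n\|f_n\|_\infty$.
\end{proof}

\begin{rem}
Let $Q$ be a bounded operator. If $tI$ is replaced by $tQ$ in \eqref{sim}, the corner becomes $t(AQ-QB)$. The same proof then gives the commutator estimate of \cite[Theorem 7.2]{Pe3}:
$$
\|f(T_1,R_1)Q-Qf(T_2,R_2)\|\le3e\,\|f\|_{B^1_{\infty,1}}
\max\big\{\|T_1Q-QT_2\|,\|R_1Q-QR_2\|\big\}.
$$
\end{rem}

\section{\bf H\"older type estimates}\label{Hol}

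The next result is \cite[Theorem 5.1]{Pe3}. We derive it from Theorem \ref{bern} by the method of Aleksandrov and Peller \cite{AP1}.

\begin{thm}
If $0<\alpha<1$ and $f\in\Lambda_\alpha(\T^2)_+$, then
$$
\|f(T_1,R_1)-f(T_2,R_2)\|\le c_\alpha\|f\|_{\Lambda_\alpha}\,\delta^\alpha,
$$
where $c_\alpha$ depends only on $\alpha$.
\end{thm}

\begin{proof}
Assume that $\delta>0$ and $\|f\|_{\Lambda_\alpha}=1$. Estimate $f_n(T_1,R_1)-f_n(T_2,R_2)$ by Theorem \ref{bern} if $2^n\delta\le1$, and by \eqref{ando} otherwise. The sum of these bounds is at most
\[
3e\delta\sum_{2^n\delta\le1}2^{n(1-\alpha)}+2\sum_{2^n\delta>1}2^{-n\alpha}
\le\Big(\frac{3e}{1-2^{\alpha-1}}+\frac2{1-2^{-\alpha}}\Big)\delta^\alpha.\qedhere
\]
\end{proof}

\section{\bf Schatten--von Neumann estimates}\label{Sch}

Let $\bS_p$, $1\le p<\infty$, be the Schatten--von Neumann class, and let $\bS_\infty$ denote the space of all bounded operators. Since \eqref{ando} concerns only the operator norm, we use Cauchy's formula in its place. The case $Q=I$ of the following theorem is \cite[Theorem 6.1]{Pe3}.

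\begin{thm}\label{sch}
Let $1\le p\le\infty$ and $f\in B^1_{\infty,1}(\T^2)_+$. Let $Q$ be a bounded operator for which $X=T_1Q-QT_2$ and $Y=R_1Q-QR_2$ lie in $\bS_p$. Then $f(T_1,R_1)Q-Qf(T_2,R_2)$ lies in $\bS_p$, and
$$
\|f(T_1,R_1)Q-Qf(T_2,R_2)\|_{\bS_p}\le3e\,\|f\|_{B^1_{\infty,1}}
\big(\|X\|_{\bS_p}+\|Y\|_{\bS_p}\big).
$$
\end{thm}

The proof rests on a lemma about resolvents. Its use of Parseval's identity comes from the theory of power bounded operators \cite{Pe1}. Versions with commuting operator coefficients appear in the work of Daher and Pisier \cite[Ch.~4]{Pi} and in \cite[\S\,2]{Ha}.

\begin{lem}\label{res}
Let $A$ and $B$ be contractions and let $\Gamma$ be the circle $|\zeta|=\rho$, where $\rho>1$. Let $F$ and $G$ be norm continuous functions on $\Gamma$ whose values are contractions commuting with $A$ and with $B$, respectively. Then the map
$$
\Phi(Z)=\frac1{2\pi i}\int_\Gamma F(\zeta)(\zeta-A)^{-1}Z(\zeta-B)^{-1}G(\zeta)\,d\zeta
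$$
has norm at most $1/(\rho-1)$ on $\bS_p$ for $1\le p\le\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{res}]
Let $m$ be normalized arc length on $\Gamma$. For a contraction $C$ and $x\in\h$, Parseval's identity gives
$$
\int_\Gamma\|(\zeta-C)^{-1}x\|^2\,dm(\zeta)
=\sum_{k\ge0}\frac{\|C^kx\|^2}{\rho^{2k+2}}\le\frac{\|x\|^2}{\rho^2-1},
$$
and the adjoint of the resolvent obeys the same bound. Put $K(\zeta)=F(\zeta)(\zeta-A)^{-1}$ and $L(\zeta)=(\zeta-B)^{-1}G(\zeta)$. In each of these products the two factors commute, so the bound also holds with any of $K$, $K^*$, $L$, $L^*$ in place of the resolvent. For unit vectors $x$ and $y$, the Cauchy--Schwarz inequality now yields
\begin{gather*}
|(\Phi(Z)x,y)|\le\rho\|Z\|\int_\Gamma\|Lx\|\,\|K^*y\|\,dm\le\frac{\rho}{\rho^2-1}\|Z\|,\\
\big\|\Phi\big((\cdot,y)x\big)\big\|_{\bS_1}\le\rho\int_\Gamma\|Kx\|\,\|L^*y\|\,dm\le\frac{\rho}{\rho^2-1}.
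\end{gather*}
Note that $\rho/(\rho^2-1)\le1/(\rho-1)$. The first line settles the case $p=\infty$. The second, together with the Schmidt expansion, settles the case $p=1$. The remaining cases follow by complex interpolation, since $\bS_p=[\bS_\infty,\bS_1]_{1/p}$ with equal norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sch}]
Let $g=\sum a_{jk}z_1^jz_2^k$ have total degree at most $N$, and let $\rho=1+1/N$. As in \cite{Pe3}, we change one variable at a time, passing through the operator $M=\sum a_{jk}T_1^jQR_2^k$. Cauchy's formula $A^k=\frac1{2\pi i}\int_\Gamma\zeta^k(\zeta-A)^{-1}d\zeta$ and the identity
$$
(\zeta-A)^{-1}Q-Q(\zeta-B)^{-1}=(\zeta-A)^{-1}(AQ-QB)(\zeta-B)^{-1}
$$
give
\begin{align*}
g(T_1,R_1)Q-M&=\frac1{2\pi i}\int_\Gamma g(T_1,\zeta)(\zeta-R_1)^{-1}Y(\zeta-R_2)^{-1}\,d\zeta,\\
M-Qg(T_2,R_2)&=\frac1{2\pi i}\int_\Gamma(\zeta-T_1)^{-1}X(\zeta-T_2)^{-1}g(\zeta,R_2)\,d\zeta.
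\end{align*}
By \eqref{growth} and von Neumann's inequality (the one-variable case of \eqref{ando}), the operators $g(T_1,\zeta)$ and $g(\zeta,R_2)$ have norm at most $e\|g\|_\infty$ for $\zeta\in\Gamma$. They commute with $R_1$ and $T_2$, respectively. Hence, by Lemma \ref{res},
$$
\|g(T_1,R_1)Q-Qg(T_2,R_2)\|_{\bS_p}\le eN\|g\|_\infty\big(\|X\|_{\bS_p}+\|Y\|_{\bS_p}\big).
$$
Take $g=f_n$ and $N=3\cdot2^n$, and sum over $n$. The series converges absolutely in $\bS_p$, and by \eqref{series} its sum is $f(T_1,R_1)Q-Qf(T_2,R_2)$.
\end{proof}

\section{\bf Triples of commuting contractions}\label{Tri}

Inequality \eqref{ando} fails for three commuting contractions; see \cite{Ha} for the history. According to the recent preprint \cite{Ra}, it fails even up to a constant factor. The argument of \S\,\ref{Lip} can nevertheless be used.

For $g\in\mathbb C[z_1,z_2,z_3]$, let $\|g\|_{\SA}$ be the supremum of $\|g(\mathbf T)\|$ over all triples $\mathbf T$ of commuting contractions, and let $Dg=\sum_kz_k\,\partial g/\partial z_k$. Hartz \cite[Theorem 1.2]{Ha} proved that
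\begin{equation}\label{hartz}
\|g\|_{\SA}\le\const\Big(|g(0)|+\int_0^1\max_{u\in\overline{\D}{}^3}|(Dg)(ru)|\,dr\Big)
\end{equation}
with an absolute constant.

\begin{thm}
Let $f\in B^1_{\infty,1}(\T^3)_+$. For every triple $\mathbf T$ of commuting contractions, the series $f(\mathbf T):=\sum_nf_n(\mathbf T)$ converges absolutely. For any two such triples $\mathbf T=(T_1,T_2,T_3)$ and $\mathbf T'=(T_1',T_2',T_3')$ on $\h$,
$$
\|f(\mathbf T)-f(\mathbf T')\|\le\const\|f\|_{B^1_{\infty,1}}\max_k\|T_k-T_k'\|.
$$
\end{thm}

\begin{proof}
The polynomial $f_n$ has total degree at most $2^{n+2}$. For $n\ge1$ it has no terms of total degree less than $2^{n-1}$. Fix $u\in\overline{\D}{}^3$ and put $h(\lambda)=f_n(\lambda u)$, so that $(Df_n)(\lambda u)=\lambda h'(\lambda)$. By the classical Bernstein inequality, $|\lambda h'(\lambda)|\le2^{n+2}\|f_n\|_\infty$ for $|\lambda|\le1$. For $n\ge1$ the Schwarz lemma improves this bound by the factor $|\lambda|^{2^{n-1}}$. Thus, for $g=f_n$ and every $n\ge0$, the integral in \eqref{hartz} is at most $8\|f_n\|_\infty$, and so
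\begin{equation}\label{blocks}
\|f_n\|_{\SA}\le\const\|f_n\|_\infty .
\end{equation}
This proves the convergence.

Now assume that $\delta=\max_k\|T_k-T_k'\|>0$. Let $g$ have total degree at most $N$, and take $t=1/(N\delta)$ and $\rho=1+1/N$ as before. The matrices \eqref{sim} with $A=T_k$ and $B=T_k'$ form a commuting triple $\mathbf M$ of operators of norm at most $\rho$, and the upper right entry of $g(\mathbf M)$ is $t\big(g(\mathbf T)-g(\mathbf T')\big)$. The operator polynomial $\lambda\mapsto\lambda^Ng\big(\mathbf M/(\rho\lambda)\big)$ has norm at most $\|g\|_{\SA}$ on $\T$, and therefore also at $\lambda=1/\rho$. Hence $\|g(\mathbf M)\|\le e\|g\|_{\SA}$, and
$$
\|g(\mathbf T)-g(\mathbf T')\|\le eN\|g\|_{\SA}\,\delta .
$$
It remains to take $g=f_n$ and $N=2^{n+2}$, apply \eqref{blocks}, and sum over $n$.
\end{proof}

\end{document}
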